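# Posterior sampling for every sparse product prior from O(k log² d) Gaussian measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an annealed Gibbs sampler draws from the posterior of Bayesian linear regression in polynomial time and in total variation. The design is Gaussian, and the product prior and the noise level are arbitrary. Up to an additive polylogarithmic term, the number of measurements needed is one logarithm times the normalized Bayes risk of denoising the prior. For spike-and-slab priors of expected sparsity $k$ in dimension $d$, this is $O(k\log(ed/k)\log d+\log^3d)$, whatever the slab. This answers a question of Kumar, Sarkar, Tian and Zhu. For the Gaussian slab it improves the best previous bound, $O(k\log^4d)$. The theorem also covers the horseshoe prior.

## 1. Problem and results

Let $\pi=\bigotimes_{i\le d}\pi_i$ be a prior on $\mathbb R^d$, and let $X\in\mathbb R^{n\times d}$ have i.i.d. $N(0,1/n)$ entries. We observe $X$ and
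$$y=X\theta^*+\sigma\xi,\qquad \theta^*\sim\pi,\quad \xi\sim N(0,I_n),$$
where $X,\theta^*,\xi$ are independent. The task is to sample from the posterior $\pi(\cdot\mid X,y)$. The main example is the *spike-and-slab* prior $\pi_i=(1-q_i)\delta_0+q_iF_i$, with slabs $F_i$ and expected sparsity $k=\sum_i q_i$.

### Previous results

The known polynomial-time guarantees in total variation are as follows, at constant accuracy.

| Work | Slab | Measurements |
|---|---|---|
| Montanari–Wu [1] | fairly general | $n\gtrsim d$ |
| Kumar–Sarkar–Tian–Zhu [2] | Gaussian | $k^3\log^3d$ |
| Same paper [2] | Laplace, only for $\sigma=O(1/k)$ | $k^3\operatorname{polylog}d$ |
| Kumar–Sarkar–Tian–Zhu [3] | Gaussian | $k^{3/2}\log^2d+k\log^3d$ |
| Lee–Xu–Chi [4] | Gaussian | $k\log^4(d/\min(1,\sigma))$ |

The running time in [4] is polynomial in $1/\sigma$ and in the inverse accuracy.

The authors of [2] pose the open problem of characterizing the slabs that admit polynomial-time sampling with $n=o(d)$ at every noise level. They single out the Laplace slab as unresolved.

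For general bounded priors, diffusion samplers [5] treat $n\asymp d$, in metrics weaker than total variation. For the horseshoe, geometric ergodicity is known [6], but I know of no polynomial running-time bound when $n\ll d$.

### New results

Write $|\cdot|$ for the Euclidean norm. Define the effective dimension
$$k_*=\sup_{\tau\ge\sigma}\ \tau^{-2}\,\mathbb E\big|\theta^*-\mathbb E[\theta^*\mid\theta^*+\tau g]\big|^2\le d,\qquad g\sim N(0,I_d).$$
Fix $\delta\in(0,1/2)$ and choose $M\ge3$ with $\pi(\|\theta\|_\infty>M\sigma)\le\delta/8$. Put
$$L=\log\big(10\,nd\,(\log M)/\delta\big).$$
A *Gibbs update* resamples a uniformly chosen coordinate from its conditional law given the others.

**Algorithm.**

1. Replace $\pi$ by its conditioning on $[-M\sigma,M\sigma]^d$.
2. Let $J=\lceil32n\log(16dM^2/\delta^2)\rceil$ and $\tau_j^2=\sigma^2(1+\frac1{16n})^{J-j}$. Set $y_J=y$. For $j=J-1,\dots,0$, obtain $y_j$ from $y_{j+1}$ by adding fresh $N(0,(\tau_j^2-\tau_{j+1}^2)I_n)$ noise.
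3. Draw $\theta\sim\pi$. For $j=1,\dots,J$, make $nd$ Gibbs updates for
$$\Pi_j(d\theta)\propto e^{-|y_j-X\theta|^2/(2\tau_j^2)}\,\pi(d\theta).$$
Output the final state $\theta^{\rm out}$.

This makes $O(n^2d\log(Md/\delta))$ updates. Each needs $O(n)$ arithmetic operations and one draw from a one-dimensional law proportional to $e^{bs-as^2}\pi_i(ds)$. As in [2], one-dimensional sampling counts as an elementary operation.

**Theorem 1.** There is an absolute constant $C_0$ such that, for every product prior and every $\sigma>0$, if
$$n\ge C_0L\,(k_*+L^2),$$
then
$$\mathbb E\,\mathrm{TV}\big(\mathrm{Law}(\theta^{\rm out}\mid X,y),\ \pi(\cdot\mid X,y)\big)\le\delta .$$

**Corollary 2.** With an absolute constant $C$, the conclusion holds in the following cases.

(a) The prior is spike-and-slab with arbitrary slabs, and $n\ge CL\,(k\log(ed/k)+L^2)$.

(b) The prior is the horseshoe with fixed global scale at most $\sigma(k/d)\sqrt{\log d}$, where $k\ge1$ and $d\ge3$, and $n\ge CL\,(k\log d+L^2)$.

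So for Gaussian designs the answer to the question in [2] is that every slab works. The slab and the noise level enter only through $M$: as $\log M$ in the running time and as $\log\log M$ in the sample size.

Two limitations should be stated. Whether $O(k\log d)$ measurements suffice, as asked in [3], remains open; one logarithm is left. Also, [2] and [4] allow some non-Gaussian designs, whereas our proof uses rotation invariance.

### Idea and credits

Our decomposition of the posterior resembles one in Li and Jiang [7]. They expand a moment-based quasi-likelihood at the true parameter, where the moments are pure noise. Up to a remainder, it becomes the Gaussian likelihood of an oracle summary statistic, and they deduce that the quasi-posterior approximates a posterior given a summary. They need the remainder to be $o(1)$, and assume roughly $d^4\ll n$.

For the least-squares moments $X^\top(y-X\theta)$, their oracle summary is $\theta^*+\sigma X^\top\xi$. After a slight normalization, the posterior given this summary is a *product measure*. When $n\ll d$ the remainder need not be small. We show that its second differences are small outside an exponentially rare set, and that this makes the Gibbs sampler mix. The algorithm never uses the summary.

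The mixing argument uses the Bochner method for jump processes [8]. Recent criteria of this type [9] impose a local condition at every state. We allow a rare exceptional set and pay for it with a crude Holley–Stroock bound. For annealing with warm-start mixing, and for annealing by adding measurement noise, see [10].

Throughout, $C$ denotes absolute constants. We use two standard facts.

**(F1)** If $(U,V)$ and $(U',V')$ have laws at total variation distance $\varepsilon$, then $\mathbb E_U\,\mathrm{TV}(\mathrm{Law}(V\mid U),\mathrm{Law}(V'\mid U'=U))\le2\varepsilon$. This follows from the triangle inequality.

**(F2)** (Koltchinskii–Lounici [11].) Let $Z_1,\dots,Z_m$ be i.i.d. $N(0,\Sigma)$, let $t\ge1$, and put $T=\operatorname{tr}\Sigma+t\|\Sigma\|$. With probability at least $1-e^{-t}$,
$$\Big\|\frac1m\sum_r Z_rZ_r^\top-\Sigma\Big\|\le C\Big(\sqrt{\|\Sigma\|T/m}+T/m\Big).$$

## 2. A mixing criterion with an exceptional set

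For a law $\mu$ on $\mathbb R^d$ with Gibbs kernel $P$, define
$$\alpha_N(\mu)=\sup_{0\le f\le1}\|P^Nf-\mu f\|_{L^1(\mu)}.$$

Let $\nu$ be a product probability measure on a product of intervals. Let $\mu\propto e^h\nu$ with $|h|\le B$. Write $\mu_i^x$ for the conditional law of coordinate $i$ given $x_{-i}$. For $i\ne j$ put
$$D^x_{ij}(s,s')=h(x^{i\leftarrow s,\,j\leftarrow s'})-h(x^{i\leftarrow s})-h(x^{j\leftarrow s'})+h(x),$$
and put $D^x_{ii}=0$. We regard $D^x$ and its pointwise square $(D^x)^{\circ2}$ as integral operators on $\bigoplus_iL^2(\mu_i^x)$. Call $x$ *flat* if
$$\sup|D^x|\le1,\qquad\|D^x\|\le\varepsilon_0,\qquad\|(D^x)^{\circ2}\|\le\varepsilon_0 .$$

**Lemma 3.** For a small enough absolute constant $\varepsilon_0>0$,
$$\alpha_N(\mu)^2\le d\,e^{2B-N/(2d)}+4d^2e^{6B}\,\nu(\text{not flat}).$$

*Proof.* The maps $Q_if=f-\mathbb E_\mu[f\mid x_{-i}]$ are orthogonal projections of $L^2(\mu)$. Put $Q=\sum_iQ_i$ and $\mathcal E(f)=\langle f,Qf\rangle$. Then $P=I-Q/d$ and $0\preceq Q\preceq dI$.

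Let $\nabla_if(s)=f(x^{i\leftarrow s})-f(x)$, and view $\nabla f$ as an element of $\bigoplus_iL^2(\mu_i^x)$. Then $\mathbb E_\mu\|\nabla f\|^2=2\mathcal E(f)$, and
$$\langle Q_if,Q_jf\rangle=\mathbb E_\mu\iint\nabla_if\,\nabla_jf\,d\mu_i^x\,d\mu_j^x .$$

*A nonnegative part.* Fix $i\ne j$ and let $Z_{ij}=\iint e^{D^x_{ij}}d\mu_i^xd\mu_j^x$. Condition on the other coordinates, and write $w(a,b)$ for $e^h$ at $(x_i,x_j)=(a,b)$. Substituting the definitions shows that the measure
$$\mu(da,db)\,\mu_i^x(ds)\,\mu_j^x(ds')\,e^{D^x_{ij}(s,s')/2}/Z_{ij}$$
is a constant multiple of
$$\sqrt{w(a,b)w(s,b)w(a,s')w(s,s')}\ \nu_i(da)\nu_i(ds)\nu_j(db)\nu_j(ds').$$
This is invariant under $a\leftrightarrow s$ and under $b\leftrightarrow s'$. The average of $\nabla_if\,\nabla_jf$ over the four symmetries is
$$\tfrac14\big(f(s,s')-f(s,b)-f(a,s')+f(a,b)\big)^2\ge0 .$$
Therefore, with $\Gamma^x_{ij}=1-e^{D^x_{ij}/2}/Z_{ij}$ and $\Gamma^x_{ii}=0$,
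$$\|Qf\|^2\ge\mathcal E(f)+\mathbb E_\mu\langle\nabla f,\Gamma^x\nabla f\rangle.\tag{1}$$

*Flat points.* Let a bar denote the average of a block under $\mu_i^x\otimes\mu_j^x$. Taylor expansion gives
$$\big|\Gamma_{ij}-(\overline{D_{ij}}-D_{ij}/2)\big|\le C\big(D_{ij}^2+\overline{D_{ij}^2}\big).$$
A barred kernel is the compression of the original operator to blockwise constant functions, so its norm is no larger. Hence $\|\Gamma^x\|\le C\varepsilon_0\le1/4$.

*Other points.* Since $Z_{ij}\ge e^{-4B}$, we have $\iint|\Gamma_{ij}|\,d\mu_i^xd\mu_j^x\le1+Z_{ij}^{-1/2}\le2e^{2B}$. Also $\mu\le e^{2B}\nu$. So for $0\le f\le1$, inequality (1) yields
$$\|Qf\|^2\ge\tfrac12\mathcal E(f)-\eta,\qquad\eta=2d^2e^{4B}\nu(\text{not flat}).$$

*Iteration.* By the spectral theorem,
$$\mathcal E(Pf)\le\mathcal E(f)-\|Qf\|^2/d\le\big(1-\tfrac1{2d}\big)\mathcal E(f)+\eta/d .$$
Since $0\le Pf\le1$, we can iterate to get $\mathcal E(P^Nf)\le de^{-N/(2d)}+2\eta$.

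Finally, the Efron–Stein inequality reads
$$\inf_{c\in\mathbb R}\mathbb E_\nu(F-c)^2\le\sum_i\inf_\varphi\mathbb E_\nu\big(F-\varphi(x_{-i})\big)^2.$$
Changing measure on both sides gives $\operatorname{Var}_\mu F\le e^{2B}\mathcal E(F)$. Apply this to $F=P^Nf$. ∎

**Lemma 4.** For any laws $\Pi,\mu$ on $\mathbb R^d$ and $N\ge1$, we have $\alpha_N(\Pi)\le\alpha_N(\mu)+7N\,\mathrm{TV}(\Pi,\mu)$.

*Proof.* Let $\varepsilon=\mathrm{TV}(\Pi,\mu)$. By (F1), the two Gibbs kernels are within $2\varepsilon$ on average over a starting point drawn from $\Pi$. So the two stationary chains can be coupled to agree up to time $N$, except with probability $(2N+1)\varepsilon$. For the stationary chain $(U_m)$ of $\Pi$,
$$\|P^Nf-\Pi f\|_{L^1(\Pi)}=\sup_{|\varphi|\le1}\mathbb E\big[\varphi(U_0)(f(U_N)-\Pi f)\big].$$
Replacing $\Pi$ by $\mu$ changes the right side by at most $(4N+3)\varepsilon$. ∎

## 3. The posterior given the oracle summary

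In Sections 3–6 we assume that $\pi$ is supported on $[-M\sigma,M\sigma]^d$, and we prove the following.

**Proposition 5.** Under the sample-size condition of Theorem 1, the posterior $\Pi$ in the model with any noise level $\tau\ge\sigma$ satisfies $\mathbb E\,\alpha_{nd}(\Pi)\le Ce^{-9L}$.

Rescale so that $\tau=1$. The prior is then supported on $[-M,M]^d$, and its denoising Bayes risk at any level $\tau'\ge1$ is at most $k_*\tau'^2$. Set
$$R=C_1\sqrt L,\qquad K=k_*+R^4,\qquad t=K/R^2\ge C_1^2L,\qquad\kappa=R\sqrt{K/n}.$$
We first choose $C_1$ large. We then choose $C_0$ so large that $\kappa$ is below any absolute constant required. The constants $C$ depend on neither choice. Note that
$$\sqrt{t/n}=\kappa/R^2,\qquad K^2/n=\kappa^2t .$$
"With high probability" (w.h.p.) means with failure probability $O(e^{-10L})$.

Put $\rho=|\xi|/\sqrt n$ and $g=X^\top\xi/\rho$. Rotating $\xi$ onto the first axis of $\mathbb R^n$ gives
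$$A:=X^\top X-I=gg^\top/n+W^\top W-I .$$
Here $g\sim N(0,I_d)$, the matrix $W\in\mathbb R^{(n-1)\times d}$ has i.i.d. $N(0,1/n)$ entries, and $\theta^*,g,\rho,W$ are independent.

The *oracle summary* is $z=\theta^*+g$. Let $\nu$ be the conditional law of $\theta^*$ given $z$. It is a product measure. Use the coordinates $x=\theta-\theta^*$. Then $\nu\propto e^{\langle g,x\rangle-|x|^2/2}\pi$, and therefore
$$\Pi\propto e^{H}\nu,\qquad H(x)=(\rho-1)\langle g,x\rangle-\tfrac12x^\top Ax.\tag{2}$$

Let $\Omega=\{x:\|x-g\|_\infty\le R\}$. Let $\bar\nu=\nu(\cdot\mid\Omega)$, again a product measure, and let $v_i=\int x_i^2\,d\bar\nu$.

**Lemma 6.** Draw $x\sim\nu$ given $(\theta^*,g)$.

(a) The event $E=\{\|g\|_\infty\le R,\ x\in\Omega\}$ fails with probability at most $4de^{-R^2/2}$.

(b) With probability at least $1-3e^{-t}$, the event $E$ implies $|x|^2\le8K$ and $|\langle g,x\rangle|\le8K$.

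(c) The event $\mathcal A=\{\|g\|_\infty\le R,\ \nu(\Omega)\ge\frac12,\ \sum_iv_i\le16K\}$ holds w.h.p.

*Proof.* Given $z$, the vectors $g$ and $g'=g-x$ are i.i.d. So $g'\sim N(0,I_d)$, which gives (a).

The pairs $(g_i,g_i')$ are independent over $i$. Let $I_i=\mathbf 1\{|g_i|,|g_i'|\le R\}$. For independent $Y_i\in[0,b]$, Chernoff's bound gives
$$\Pr\Big(\sum Y_i>2\sum\mathbb EY_i+bt\Big)\le e^{-t}.$$
Take $Y_i=I_ix_i^2$ and $b=4R^2$. Since $\mathbb E|x|^2\le2k_*$, we get $\sum I_ix_i^2\le8K$ with probability at least $1-e^{-t}$.

The variables $w_i=I_i(g_i^2-g_i'^2)/2$ are independent and symmetric, and $w_i^2\le R^2I_ix_i^2$. Hoeffding's inequality, conditional on their absolute values, gives
$$\Pr\Big(\big|\sum w_i\big|>4K,\ \sum w_i^2\le8KR^2\Big)\le2e^{-t}.$$
On $E$ we have $\langle g,x\rangle=\sum w_i+|x|^2/2$. This proves (b).

For (c), apply the same Chernoff bound to $Y_i=\mathbb E[I_ix_i^2\mid\theta_i^*,g_i]$. By (a) and Markov's inequality, w.h.p. $\|g\|_\infty\le R$ and $\nu(\Omega)\ge1/2$. In that case $v_i\le2Y_i$. ∎

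## 4. Localization of the posterior

This section uses prior-mass ratios and fractional posteriors, which are standard in posterior contraction theory [12]. It also uses the principle that a posterior sample is within a constant factor of the accuracy of any estimator, as in [2].

Let $r_j=2^j\sqrt{8K}$ and $m_j=\pi(|\theta-\theta^*|\le r_j)$. These masses are almost surely positive.

**Lemma 7.** W.h.p. over $\theta^*$, we have $m_{j+1}\le e^{17K}m_j$ for all $j\ge0$.

*Proof.* Fix $j$ and consider the observation $\theta^*+2^jg$. Let $p(\theta^*)$ be the probability, given $\theta^*$, that a sample from its posterior is farther than $r_j$ from $\theta^*$. Lemma 6, applied to the rescaled prior, gives $\mathbb Ep\le4de^{-R^2/2}+3e^{-t}$.

Suppose $p(\theta^*)<1/8$. The likelihood ratio
$$\ell=\exp\big(2^{-j}\langle g,x\rangle-4^{-j}|x|^2/2\big)$$
has mean one over $g$. Consider three events for $g$.

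- $\int\ell\,d\pi\le2\int_{|x|\le r_j}\ell\,d\pi$. This has probability greater than $3/4$, by Markov's inequality and $p(\theta^*)<1/8$.
- $\int_{|x|\le r_j}\ell\,d\pi\le4m_j$. This has probability at least $3/4$, by Markov's inequality.
- $\int\ell\,d\pi\ge e^{-16K}m_{j+1}$. By Jensen's inequality, this holds whenever $\langle g,\bar x\rangle\ge0$, where $\bar x$ is the prior mean of $x$ given $|x|\le r_{j+1}$. So it has probability at least $1/2$.

The three events intersect, so $m_{j+1}\le8e^{16K}m_j\le e^{17K}m_j$.

Once $r_j\ge2M\sqrt d$ we have $m_j=1$. A union bound over the at most $e^L$ remaining values of $j$ finishes the proof. ∎

**Lemma 8.** If $x\sim\Pi$, then w.h.p. over the data and the draw, $|x|\le2r_6$ and $x\in\Omega$.

*Proof.* We construct estimators $\hat\theta$ and $\tilde\theta$, which need not be efficient, such that w.h.p.
$$|\hat\theta-\theta^*|\le r_6,\qquad\|\tilde\theta-\theta^*\|_\infty\le C\sqrt L.\tag{3}$$
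A posterior sample has the same joint law with the estimators as $\theta^*$ has, so it also satisfies (3). Hence $|x|\le2r_6$ and $\|x\|_\infty\le2C\sqrt L\le R/2$ w.h.p. Since also $\|g\|_\infty\le R/2$ w.h.p., the lemma follows from (3).

*First estimator.* Use the first $m=\lfloor n/2\rfloor$ rows. Let $\Lambda(\theta)$ be their likelihood ratio of $\theta$ to $\theta^*$. Draw $\hat\theta$ from the law proportional to $\Lambda^{1/2}\pi$, which depends only on those rows. Gaussian integration gives
$$\mathbb E\Lambda^{1/2}=\Big(1+\frac{|x|^2}{4n}\Big)^{-m/2},$$
and, for $|x|\le r_0$,
$$\mathbb E\Lambda^{-1/2}=\Big(1-\frac{3|x|^2}{4n}\Big)^{-m/2}\le e^{3K}.$$
By Jensen's and Markov's inequalities, $\int\Lambda^{1/2}d\pi\ge e^{-4K}m_0$ with probability at least $1-e^{-K}$. So for $\theta^*$ as in Lemma 7,
$$\Pr\big(|\hat\theta-\theta^*|>r_6\mid\theta^*\big)\le e^{-K}+e^{4K}\sum_{j\ge6}e^{17K(j+1)}\Big(1+\frac{2K4^j}n\Big)^{-n/6}.$$
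The function $n\mapsto n\log(1+a/n)$ is increasing for $a>0$, and $n\ge600K$. Thus for $j\ge6$,
$$\frac n6\log\Big(1+\frac{2K4^j}n\Big)\ge100K\log\Big(1+\frac{4^j}{300}\Big)\ge40Kj .$$
The probability is therefore at most $2e^{-K}$.

*Second estimator.* With the remaining rows $(X'',y'')$, set
$$\tilde\theta=\hat\theta+\frac n{n-m}X''^\top(y''-X''\hat\theta).$$
Condition on $\theta^*$ and $\hat\theta$, with $|\hat\theta-\theta^*|\le r_6$. Each coordinate of $\tilde\theta-\theta^*$ is an average of $n-m$ independent centered variables, of sub-exponential norm at most $C(r_6+\sqrt n)\le C\sqrt n$. Bernstein's inequality and a union bound give (3). ∎

## 5. Almost every point is flat

On the event $\mathcal A$, let $B=t/10$, let $h=\max(-B,\min(H,B))$, and let $\mu\propto e^h\bar\nu$ on $\Omega$. Define
$$G=\{x\in\Omega:\ |H(x)|\le B\text{ and }x\text{ is flat for }\mu\}.$$

**Lemma 9.** Fix $(\theta^*,g)\in\mathcal A$, and fix $x\in\Omega$ with $|x|^2\le8K$ and $|\langle g,x\rangle|\le8K$. Then $\Pr_{\rho,W}(x\notin G)\le Cd^2e^{-t}$.

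*Proof.* **Step 1: separate the direction of $x$.** Let $b=x/|x|$, or any unit vector if $x=0$. Let $P_\perp=I-bb^\top$ and $\chi=|Wb|$.

Rotate $Wb$ onto the first axis of $\mathbb R^{n-1}$. Since $Wb$ and $WP_\perp$ are independent, the rotated matrix has first row $(\chi b+P_\perp\gamma/\sqrt n)^\top$ and remaining rows $\widetilde WP_\perp$. Here $\gamma\sim N(0,I_d)$, the matrix $\widetilde W\in\mathbb R^{(n-2)\times d}$ has i.i.d. $N(0,1/n)$ entries, and $\chi,\gamma,\widetilde W$ are independent.

Put $\lambda=\chi-1-\langle b,\gamma\rangle/\sqrt n$ and $a=\lambda b+\gamma/\sqrt n$. The first row is then $(b+a)^\top$, so
$$A=\frac{gg^\top}n+ab^\top+ba^\top+aa^\top+P_\perp(\widetilde W^\top\widetilde W-I)P_\perp.\tag{4}$$
By Gaussian and Bernstein tail bounds, with probability at least $1-Cd^2e^{-t}$,
$$|\rho-1|,\ |\chi-1|,\ |\lambda|,\ \max_{i,j}|A_{ij}|\le C\kappa/R^2,\qquad\|\gamma\|_\infty\le C\sqrt t.\tag{5}$$
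The deterministic estimates below are made on this event.

**Step 2: the clipping is inactive near $x$.** We have
$$x^\top Ax=\frac{\langle g,x\rangle^2}n+(\chi^2-1)|x|^2,$$
$$(Ax)_i=\frac{g_i\langle g,x\rangle}n+(\chi-1+\chi\lambda)x_i+\frac{\chi|x|\gamma_i}{\sqrt n}.$$
Recall that $|g_i|\le R$ and $|x_i|\le2R$. Hence $|H(x)|\le C\kappa t$ and $R|(Ax)_i|\le C\kappa(1+|\gamma_i|)$.

A move within $\Omega$ changes a coordinate by some $u$ with $|u|\le2R$. By (2) and (5),
$$|H(x+ue_i)-H(x)|\le C\kappa(1+|\gamma_i|).\tag{6}$$
For moves $u,u'$ in coordinates $i\ne j$, the second difference of $H$ is $-A_{ij}uu'$, which has size at most $C\kappa$.

So $|H|\le C\kappa t<B$ at every point of $\Omega$ that differs from $x$ in at most two coordinates. At those points $h=H$. Consequently
$$D^x_{ij}(s,s')=-A_{ij}(s-x_i)(s'-x_j)\quad(i\neq j),\qquad\sup|D^x|\le1.\tag{7}$$

**Step 3: conditional second moments.** By (6), $d\mu_i^x/d\bar\nu_i\le e^{1+|\gamma_i|}$. Therefore
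$$\int(s-x_i)^2\mu_i^x(ds)\le V_i:=\min\big\{4R^2,\ 2(v_i+x_i^2)e^{1+|\gamma_i|}\big\}.$$
The variables $Y_i=V_i(1+\gamma_i^2)/(16R^2)$ are independent and satisfy $Y_i\le(1+\gamma_i^2)/4$. Hence
$$\mathbb Ee^{Y_i}\le1+\mathbb E[Y_ie^{Y_i}]\le1+C(v_i+x_i^2)/R^2 .$$
The product over $i$ is at most $e^{Ct}$. So, with probability at least $1-e^{-t}$,
$$\sum_iV_i(1+\gamma_i^2)\le CK.\tag{8}$$

**Step 4: a weighted norm of $A$.** Fix $l\le d$. Let $S$ be the diagonal matrix with $S_{ll}=2R$ and $S_{ii}=\sqrt{V_i}$ for $i\ne l$. By (5) and (8),
$$\|S\|\le2R,\qquad\operatorname{tr}S^2\le CK,\qquad|S\gamma|^2\le CK .$$
It follows that $|Sg|^2/n\le C\kappa^2$, $|Sb|\le2R$ and $|Sa|\le C\kappa/R$. So the first four terms of (4) contribute at most $C\kappa$ to $\|SAS\|$.

The matrix $S$ is a function of $\gamma$, so it is independent of $\widetilde W$. Apply (F2) with $\Sigma=SP_\perp S$ and $m=n-2$, for which $T\le CK$. With conditional probability at least $1-e^{-t}$, the last term of (4) contributes at most
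$$C\big(R\sqrt{K/n}+K/n+R^2/n\big)\le C\kappa .$$

After a union bound, $\|SAS\|\le C\kappa$ for all $d$ choices of $l$. Write $V=\operatorname{diag}(V_i)$. Using $\sqrt{V_i}\le S_{ii}$, and then looking at row $l$ of $SAS$, we get
$$\|V^{1/2}AV^{1/2}\|\le C\kappa,\qquad\max_l\ 4R^2\sum_{j\ne l}A_{lj}^2V_j\le C\kappa^2.\tag{9}$$

**Step 5: flatness.** Let $\varphi,\psi\in\bigoplus_iL^2(\mu_i^x)$. By Cauchy–Schwarz, $|\int(s-x_i)\varphi_i\,d\mu_i^x|\le\sqrt{V_i}\,\|\varphi_i\|$. Deleting the diagonal of a matrix at most doubles its norm. So (7) and (9) give $\|D^x\|\le C\kappa$.

Similarly, $|\int(s-x_i)^2\varphi_i\,d\mu_i^x|\le2R\sqrt{V_i}\,\|\varphi_i\|$. By Cauchy–Schwarz and (9),
$$|\langle\varphi,(D^x)^{\circ2}\psi\rangle|\le4R^2\sum_{i\ne j}A_{ij}^2\big(\sqrt{V_j}\,\|\varphi_i\|\big)\big(\sqrt{V_i}\,\|\psi_j\|\big)\le C\kappa^2\|\varphi\|\|\psi\|.$$
For small $\kappa$, the point $x$ is flat. The failure probabilities above sum to at most $Cd^2e^{-t}$. ∎

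## 6. Proof of Proposition 5

The measure $\bar\nu$ is independent of $(\rho,W)$, and $\bar\nu\le2\nu$ on $\mathcal A$. Lemmas 6(b) and 9 therefore give
$$\mathbb E[\mathbf 1_{\mathcal A}\,\bar\nu(G^c)]\le Cd^2e^{-t}.$$
So w.h.p. $\mathcal A$ holds and $\bar\nu(G^c)\le e^{-4t/5}$. On this event, Lemma 3 with $B=t/10$ gives
$$\alpha_{nd}(\mu)^2\le de^{t/5-n/2}+4d^2e^{-t/5}\le Ce^{-20L}.\tag{10}$$
On the same event, $\mu(G^c)\le e^{2B}e^{-4t/5}=e^{-3t/5}$, and $\int e^Hd\nu\ge e^{-B}\nu(G)\ge e^{-B}/4$.

It remains to compare $\mu$ with $\Pi$. Let $\mathcal T=\{|x|\le2r_6\}$. Completing the square in $\langle g,x\rangle$ in (2) gives
$$2H(x)\le n(\rho-1)^2+|x|^2-|Wx|^2 .$$
For $x\in\mathcal T$,
$$\mathbb E_We^{|x|^2-|Wx|^2}=e^{|x|^2}\Big(1+\frac{2|x|^2}n\Big)^{-(n-1)/2}\le e^{(|x|^2+|x|^4)/n}\le e^{C\kappa^2t}.$$
W.h.p. $n(\rho-1)^2\le CL$. So by Markov's inequality, w.h.p.
$$\int_{\mathcal T}e^{2H}d\nu\le e^{CL+C\kappa^2t}\le e^{t/5}.$$
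Cauchy–Schwarz then gives, w.h.p.,
$$\Pi\big((\mathcal T\cap\Omega)\setminus G\big)\le4e^{B}\cdot e^{t/10}\cdot e^{-2t/5}=4e^{-t/5}.$$
By Lemma 8, $\mathbb E\,\Pi((\mathcal T\cap\Omega)^c)\le Ce^{-10L}$.

The laws $\Pi$ and $\mu$ agree after conditioning on $G$, so $\mathrm{TV}(\Pi,\mu)\le\Pi(G^c)+\mu(G^c)$. Apply Lemma 4 and (10) on the high-probability events above, and use $\alpha_{nd}\le1$ elsewhere. This gives
$$\mathbb E\,\alpha_{nd}(\Pi)\le Cnd\,e^{-10L}\le Ce^{-9L}.\qquad∎$$

## 7. Proof of Theorem 1

**Truncation.** Conditioning the prior on the cube at most doubles $k_*$. It changes the joint law of $(\theta^*,X,y)$ by at most $\delta/8$ in total variation. By (F1), it changes the expected error in Theorem 1 by at most $3\delta/8$. So it suffices to prove the bound $\delta/2$ when $\pi$ is supported on the cube.

**Initialization.** Let $\theta,\theta'$ be independent draws from $\pi$. By convexity of total variation and the choice of $J$,
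$$\mathbb E\,\mathrm{TV}(\pi,\Pi_0)\le\mathbb E\,\mathrm{TV}\big(N(X\theta,\tau_0^2I),N(X\theta',\tau_0^2I)\big)\le\frac{M\sigma\sqrt d}{\tau_0}\le\frac\delta4 .$$

**Consecutive posteriors overlap.** Put
$$\Delta=\tau_{j+1}^{-2}-\tau_j^{-2}=\frac{\tau_j^{-2}}{16n},\qquad U=\tau_{j+1}^{-2}y_{j+1}-\tau_j^{-2}y_j .$$
Given $X$ and $\theta^*=\theta$, the vector $U$ is independent of $y_j$ and has law $N(\Delta X\theta,\Delta I)$. Call its density $p_\theta$, and let $\bar p=\int p_\theta\,\Pi_j(d\theta)$.

Since $y_j$ is a noisier copy of $y_{j+1}$, the law $\Pi_{j+1}$ is also the posterior given $(X,y_j,U)$. Hence $(d\Pi_j/d\Pi_{j+1})(\theta)=\bar p(U)/p_\theta(U)$. By Jensen's inequality,
$$\mathbb E\int\Big(\frac{d\Pi_j}{d\Pi_{j+1}}\Big)^2d\Pi_{j+1}=\mathbb E\iint\frac{\bar p(u)^2}{p_\theta(u)}\,du\,\Pi_j(d\theta)\le\mathbb E\,e^{\Delta|X(\theta-\theta')|^2},$$
where $\theta,\theta'$ are now conditionally independent draws from $\Pi_j$.

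Each of $\zeta=(y_j-X\theta)/\tau_j$ and $\zeta'=(y_j-X\theta')/\tau_j$ has law $N(0,I_n)$. So the right side is at most
$$\mathbb E\,e^{(|\zeta|^2+|\zeta'|^2)/(8n)}\le\mathbb E\,e^{|\zeta|^2/(4n)}=\Big(1-\frac1{2n}\Big)^{-n/2}\le2 .$$

**Summing the errors.** Let $P_{j+1}$ be the Gibbs kernel of $\Pi_{j+1}$. For $0\le f\le1$ we have $|P_{j+1}^{nd}f-\Pi_{j+1}f|\le1$. Two applications of Cauchy–Schwarz and Proposition 5 therefore give
$$\mathbb E\,\mathrm{TV}(\Pi_jP_{j+1}^{nd},\Pi_{j+1})\le\sqrt{2\,\mathbb E\,\alpha_{nd}(\Pi_{j+1})}\le Ce^{-4L}.$$

Markov kernels contract total variation, so conditional on $(X,y_0,\dots,y_J)$ these errors add. Averaging over the added noise can only decrease the distance to $\Pi_J=\pi(\cdot\mid X,y)$. Since $J\le Ce^L$, $e^{-L}\le\delta/n$ and $n\ge C_0$, the expected error is at most
$$\delta/4+CJe^{-4L}\le\delta/2.\qquad∎$$

## 8. Proof of Corollary 2

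We use the standard risk bound for soft thresholding [13]. In unit Gaussian noise, thresholding at level $\lambda$ estimates a mean $u$ with mean squared error at most
$$e^{-\lambda^2/2}+\min(u^2,1+\lambda^2).$$
The Bayes risk is no larger than the prior average of this bound.

(a) In coordinate $i$, take $\lambda^2=2\log(1/q_i)$. At every noise level, the normalized Bayes risk of that coordinate is at most $2q_i\log(e/q_i)$. By concavity, $k_*\le2k\log(ed/k)$.

(b) Under the horseshoe with global scale $a$, the coordinate $\theta_i$ is $a$ times the product of a standard half-Cauchy variable and an independent standard Gaussian. Hence $\Pr(|\theta_i|>u)\le a/u$. For $\tau\ge\sigma$ and $T>0$, this gives $\mathbb E\min(\theta_i^2/\tau^2,T^2)\le2aT/\sigma$. Taking $\lambda^2=2\log d$,
$$k_*\le1+2d\,(a/\sigma)\sqrt{1+2\log d}\le Ck\log d .$$
One may take $M=\max\{3,\,8da/(\sigma\delta)\}$. ∎

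## References

1. A. Montanari, Y. Wu. *Provably efficient posterior sampling for sparse linear regression via measure decomposition.* 2024.
2. S. Kumar, P. Sarkar, K. Tian, Y. Zhu. *Spike-and-slab posterior sampling in high dimensions.* arXiv:2503.02798.
3. S. Kumar, P. Sarkar, K. Tian, Y. Zhu. *High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression.* arXiv:2609.08873.
4. I. Lee, X. Xu, Y. Chi. *Diffusion models are provably efficient priors for sparse recovery.* arXiv:2611.24602.
5. A. Montanari, Y. Wu, arXiv:2304.11449; H. Cui, Z. Yu, J. Liu, arXiv:2407.10763.
6. J. Johndrow, P. Orenstein, A. Bhattacharya, arXiv:1705.00841; S. Bhattacharya, K. Khare, S. Pal, arXiv:2101.00366.
7. C. Li, W. Jiang. *On oracle property and asymptotic validity of Bayesian generalized method of moments.* J. Multivariate Anal., 2016; arXiv:1405.6693.
8. A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta. *Spectral gap estimates for interacting particle systems via a Bochner-type identity.* J. Funct. Anal., 2006.
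9. X. Chen, Z. Chen, Z. Chen, Y. Yin, X. Zhang, arXiv:2504.03406; A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, arXiv:2606.27545; S. Wang, arXiv:2608.22159.
10. B. Huang, S. Mohanty, A. Rajaraman, D. Wu. *Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses*, 2024; Z. Xun, S. Gupta, E. Price. *Posterior sampling by combining diffusion models with annealed Langevin dynamics*, 2025.
11. V. Koltchinskii, K. Lounici. *Concentration inequalities and moment bounds for sample covariance operators.* Bernoulli, 2017.
12. S. Ghosal, J. K. Ghosh, A. van der Vaart. *Convergence rates of posterior distributions*, Ann. Statist., 2000; A. Bhattacharya, D. Pati, Y. Yang. *Bayesian fractional posteriors*, Ann. Statist., 2019.
13. I. Johnstone. *Gaussian Estimation: Sequence and Wavelet Models*, Chapter 8; D. Donoho, I. Johnstone. *Ideal spatial adaptation by wavelet shrinkage*, Biometrika, 1994.
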